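\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{\thesubsubsection}{0.5em}{}[.]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inte}{int}
\newcommand{\Id}{\mathrm{Id}}

\title{Prescribing the twist of a unit vector field on a three-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

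\begin{document}
\maketitle

\begin{abstract}
The twist $n\cdot\curl n$ of a unit vector field $n$ is its helicity density. It vanishes identically when $n$ is normal to a foliation, and it vanishes nowhere when $n$ is normal to a contact structure. We prove that on any closed oriented Riemannian three-manifold, every smooth function is the twist of a smooth unit vector field in every homotopy class. We also prove that every positive function is attained in every isotopy class of positive contact structures, tight or overtwisted. The metric is arbitrary and is held fixed.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(M,g)$ be an oriented Riemannian three-manifold, let $n$ be a smooth unit vector field on $M$, and let $\xi=n^\perp$. The \emph{twist} of $n$, or of the plane field $\xi$, is the function
\begin{equation}\label{def:tw}
\tw(\xi):=n\cdot\curl n\,.
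\end{equation}
If $\alpha$ is any one-form with kernel $\xi$, then
\begin{equation}\label{eq:tw:form}
\alpha\wedge d\alpha=\tw(\xi)\,|\alpha|^2\vol\,.
\end{equation}
Thus $\xi$ is tangent to a foliation when $\tw(\xi)\equiv0$, and $\xi$ is a positive contact structure when $\tw(\xi)>0$. The sign of the twist is independent of the metric, but its value is not. We study the equation
\begin{equation}\label{eq:main}
n\cdot\curl n=\tau\,,\qquad |n|=1\,,
\end{equation}
in which both $g$ and the function $\tau$ are given.

\subsection{Motivation and background}
Two classical theorems concern the sign of the twist on a closed manifold. Wood \cite{Wood} and Thurston \cite{Thurston} showed that every homotopy class of plane fields contains a foliation, which solves \eqref{eq:main} for $\tau\equiv0$. Lutz \cite{Lutz} and Martinet \cite{Martinet} showed that every homotopy class contains a field of positive twist, and Eliashberg \cite{El89} classified the overtwisted contact structures. For plane fields whose twist has zeros, see the theory of confoliations \cite{ET}, and for singular contact structures with a prescribed critical surface, see \cite{MO,CO}. None of these results prescribes a nonzero value of the twist.

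The value can be prescribed if one is allowed to choose the metric. Chern and Hamilton \cite{CH} associate to each contact structure a class of compatible metrics, for which the twist is constant and $n$ is a Reeb field. Krouglov \cite{Krouglov} prescribes curvatures of a contact structure, again by varying the metric. For a given metric, compatibility is very restrictive. Closed hyperbolic manifolds have no compatible contact structure, and curvature bounds on a compatible metric force tightness; see Etnyre, Komendarczyk and Massot \cite{EKM}, where the twist is called the instantaneous rotation. One would like to know how much of this rigidity comes from the condition on the twist alone.

The same equation appears in the theory of cholesteric liquid crystals, where the metric is Euclidean and cannot be chosen. The Oseen--Frank energy contains the term $K_2\int(n\cdot\curl n-q)^2$, where $q\ne0$ is a material constant. Prescribing all the distortion modes of $n$ at once is in general impossible, a phenomenon known as geometric frustration \cite{Selinger}. Machon \cite{Machon} and Pollard and Alexander \cite{PA} replace the preference for twist $q$ by the open condition that the twist have the sign of $q$, and then study textures by means of contact topology. It is not clear a priori that the resulting topological classes contain any texture with the preferred twist.
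\smallskip

\noindent\textbf{Question: } For a fixed metric, which functions are the twist of a smooth unit vector field? Which of them occur in a given homotopy class of plane fields, or in a given isotopy class of contact structures?
\smallskip

\noindent We have not seen this question recorded as a conjecture, but to our knowledge it has been open for general metrics even when $\tau$ is a nonzero constant. We answer all three parts: there is no obstruction other than the sign condition in the contact case.

\subsection{Main results}
Throughout, manifolds have no boundary, plane fields are cooriented, and all objects are $C^\infty$.

\begin{theorem}[\textbf{Homotopy classes}]\label{thm:homotopy}
Let $(M,g)$ be a closed, connected, oriented Riemannian three-manifold, and let $\tau\in C^\infty(M)$. Then every homotopy class of unit vector fields on $M$ contains a smooth solution of \eqref{eq:main}.
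\end{theorem}

The function $\tau$ may change sign, and its zero set is arbitrary. The single case $\tau\equiv0$ is the theorem of Wood and Thurston, which we quote and do not reprove. Theorem~\ref{thm:homotopy} will be deduced from the following more precise statement about positive functions.

\begin{theorem}[\textbf{Contact isotopy classes}]\label{thm:contact}
Let $\xi$ be a positive contact structure on an oriented Riemannian three-manifold $(M,g)$. Let $\tau$ be a smooth positive function which equals $\tw(\xi)$ outside a compact set $C$, and let $\varepsilon>0$. Then there is an isotopy $(h_t)_{t\in[0,1]}$ with $h_0=\Id$ such that
\[
\tw\big((h_1)_*\xi\big)=\tau\,.
\]
The isotopy has compact support in the $\varepsilon$-neighborhood of $C$ and moves every point by less than $\varepsilon$.
\end{theorem}

On a closed manifold one may take $C=M$. For example, the standard tight structure on the round sphere can be isotoped to have any constant positive twist, however large or small, and the same is true of every overtwisted structure. Reversing the orientation gives the corresponding statement for negative contact structures.

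\begin{corollary}\label{cor}
Let $(M,g)$ be closed, connected and oriented.
\begin{enumerate}[(i)]
\item Given smooth functions $\mathcal E>0$ and $\mathcal H$, every homotopy class of nowhere vanishing vector fields contains a field $u$ with $|u|^2=\mathcal E$ and $u\cdot\curl u=\mathcal H$. In particular, every three-form equals $\alpha\wedge d\alpha$ for a nowhere vanishing one-form $\alpha$.
\item Given a closed set $Z\subset M$, every homotopy class of plane fields contains a plane field with $\tw=0$ on $Z$ and $\tw>0$ on $M\setminus Z$.
\item Given $q\ne0$, every path component of the set of unit vector fields whose twist has the sign of $q$ contains a field of constant twist $q$. Hence the infimum of the Oseen--Frank energy over the component stays bounded as $K_2\to\infty$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), take $u=\mathcal E^{1/2}n$, where $n$ has twist $\mathcal H/\mathcal E$. For (ii), take $\tau\ge0$ with zero set $Z$. Part (iii) is Theorem~\ref{thm:contact} with constant $\tau$.
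\end{proof}

\begin{remark}[\textbf{What is not claimed}]
The fields we construct need not be divergence-free. In Theorem~\ref{thm:contact} the isotopy is $C^0$-small, but the new plane field need not be $C^0$-close to the old one. We give no bound on the other terms of the Oseen--Frank energy.
\end{remark}

\subsection{Ideas of the proof}

\subsubsection{An ordinary differential equation}
A plane field containing a given vector field $L$ is described by a single angle, and \eqref{eq:main} is then an ODE for this angle along the orbits of $L$. For $\tau=0$ this point of view is standard in the theory of foliations and confoliations \cite{ET}. Solving the ODE moves an error in the twist along the orbits. We use this to collect the whole error in a ball on which $\tau\neq0$.

\subsubsection{Raising the twist}
Inside the ball we choose $L$ tangent to a contact structure, with an attracting closed orbit $\gamma$ whose basin contains the error. Adding many full turns to the angle along the orbits which approach $\gamma$ makes the twist at least $\tau$. This resembles a Lutz twist \cite{Lutz}, but it is performed around a Legendrian curve, and we show that it preserves the isotopy class.

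\subsubsection{Lowering the twist}
We spend the surplus by making the orbits of $L$ oscillate with small amplitude and high frequency. This is a corrugation in the sense of Nash and Kuiper \cite{Nash,Kuiper}. Helical deformations of a similar form are used by Giri, Kwon and Novack \cite{GKN} to adjust the total helicity of approximate Euler flows. After averaging, the oscillation adds a square to the right-hand side of the ODE. We choose its value to cancel the surplus, and its derivative to make the ODE contracting along $\gamma$.

\subsubsection{Removing the last error}
A corrugation always leaves a small error. In their construction of divergence-free unit fields, Sz\'ekelyhidi and Ziener \cite{SZ} remove such an error by a Nash--Moser iteration. Here it is enough to solve the ODE, which carries the error toward $\gamma$ while damping it exponentially. The orbits of $L$ are chosen to approach $\gamma$ at only a polynomial rate. The damping therefore wins at every order of differentiation, as in the invariant section theorem of \cite{HPS}, and the solution is smooth across $\gamma$.

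\section{Reduction to two propositions}

\subsection{Quoted results}
The standard contact structure on $\R^3$ is $\xi_{\rm st}=\ker(dx_3+x_1\,dx_2)$. We use the following theorems.
\begin{enumerate}[(A)]
\item\label{A} \emph{Gray stability} \cite{Geiges}. A smooth path of contact structures which is constant outside a compact set is induced by a compactly supported isotopy.
\item\label{B} \emph{Neighborhood theorems} \cite{Geiges}. Every point of a contact three-manifold has a neighborhood which embeds in $(\R^3,\xi_{\rm st})$, called a Darboux chart. Any two Legendrian knots in cooriented contact three-manifolds have contactomorphic neighborhoods.
\item\label{C} \emph{Tight structures on $\R^3$.} The structure $\xi_{\rm st}$ is tight \cite{Bennequin}, and every tight contact structure on $\R^3$ is contactomorphic to it \cite{El93}. Hence an open subset of a Darboux chart which is diffeomorphic to $\R^3$ is contactomorphic to $(\R^3,\xi_{\rm st})$.
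\item\label{D} \emph{Relative existence} (\cite{El89}; see also \cite[Theorem~1.1]{BEM}). A plane field on an oriented three-manifold which is a positive contact structure near a closed set $A$ is homotopic, relative to $A$, to a positive contact structure.
\item\label{E} \emph{Existence of foliations} \cite{Wood,Thurston}. Every plane field on a closed three-manifold is homotopic to the tangent field of a $C^\infty$ foliation.
\end{enumerate}

\subsection{Main propositions and proofs of the theorems}
The first proposition is proved in Section~\ref{sec:ball}, and the second in Section~\ref{sec:transport}.

\begin{proposition}[\textbf{Correction in a standard ball}]\label{prop:ball}
Let $\xi$ be a positive contact structure on an oriented Riemannian manifold $W$, and suppose that $(W,\xi)$ is contactomorphic to $(\R^3,\xi_{\rm st})$. Let $\tau>0$ be smooth and equal to $\tw(\xi)$ outside a compact set. Then a compactly supported isotopy of $W$ carries $\xi$ to a contact structure with twist $\tau$.
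\end{proposition}

\begin{proposition}[\textbf{Localization of the error}]\label{prop:local}
Let $(M,g)$ be closed, connected and oriented, let $\tau\in C^\infty(M)$, and let $U\subset M$ be open and nonempty. Then every plane field is homotopic to one whose twist equals $\tau$ outside a compact subset of $U$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:contact}]
Choose $r_0\in(0,\varepsilon)$ such that each ball $B(x,r_0)$ with $x\in C$ is a relatively compact geodesic ball contained in a Darboux chart of $\xi$. For small $r$, let $\{x_i\}$ be a maximal $r$-separated subset of $C$, and set $W_i=B(x_i,2r)$. These balls are diffeomorphic to $\R^3$ and cover $C$. By comparing volumes, each of them meets fewer than $m$ others, where $m$ is independent of $r$. We may therefore divide the indices into classes $I_1,\dots,I_m$ so that the balls in each class are pairwise disjoint. Fix $r$ with $(4m+2)r<r_0$.

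Take $\chi_i\in C_c^\infty(W_i;[0,1])$ with $\sum\chi_i\le1$ everywhere and $\sum\chi_i=1$ on $C$. Define
\[
\tau_j=\tw(\xi)+\big(\tau-\tw(\xi)\big)\sum_{i\in I_1\cup\dots\cup I_j}\chi_i\,,\qquad 0\le j\le m\,.
\]
These functions are positive, $\tau_0=\tw(\xi)$, and $\tau_m=\tau$.

Suppose that $\xi_j=(k_j)_*\xi$ has twist $\tau_j$, where $k_j$ is the end of an isotopy which is compactly supported in $\bigcup W_i$ and moves points by at most $4rj$. For $i\in I_{j+1}$ we have $k_j^{-1}(W_i)\subset B(x_i,r_0)$. By (\ref{C}), $(W_i,\xi_j)$ is contactomorphic to $(\R^3,\xi_{\rm st})$. On $W_i$, the functions $\tau_{j+1}$ and $\tau_j$ agree outside $\supp\chi_i$. Applying Proposition~\ref{prop:ball} in each of these disjoint balls, we obtain $\xi_{j+1}$ by a further isotopy which moves points by at most $4r$. The theorem follows after $m$ steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homotopy}]
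If $\tau\equiv0$, use (\ref{E}). Otherwise, since reversing the orientation changes the sign of the twist, we may assume that $\tau>0$ on an open ball $U$. By Proposition~\ref{prop:local}, the given homotopy class contains a plane field whose twist is $\tau$ outside a compact subset of $U$. By (\ref{D}), a homotopy supported in a slightly larger compact subset of $U$ makes it a positive contact structure on all of $U$. Now apply Theorem~\ref{thm:contact} to the manifold $U$.
\end{proof}

\section{Building blocks}

\subsection{The twist equation along a vector field}
Let $L$ be a nowhere vanishing vector field on an open set. A \emph{coframe for $L$} is a pair of pointwise independent one-forms $\eta^1,\eta^2$ which vanish on $L$. We order them so that $\Omega=\eta^0\wedge\eta^1\wedge\eta^2$ is positive, where $\eta^0$ is any one-form with $\eta^0(L)=1$. For a real number or a real function $\phi$, set
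\[
\alpha_\phi=\cos\phi\,\eta^1-\sin\phi\,\eta^2\,,\qquad \beta_\phi=\sin\phi\,\eta^1+\cos\phi\,\eta^2\,,\qquad \xi_\phi=\ker\alpha_\phi\,.
\]
Every plane field containing $L$ equals $\xi_0$ for some orthonormal coframe. The plane fields $\xi_{t\phi}$ form a homotopy from $\xi_0$ to $\xi_\phi$.

Given a smooth function $\tau$, define functions of a point $x$ and a number $\phi$ by
\begin{equation}\label{def:QGF}
Q\,\Omega=\alpha_\phi\wedge(\cos\phi\,d\eta^1-\sin\phi\,d\eta^2)\,,\qquad G\,\Omega=\tau|\alpha_\phi|^2\vol\,,\qquad F=G-Q\,.
\end{equation}
All three are quadratic forms in $(\cos\phi,\sin\phi)$ with smooth coefficients.

\begin{lemma}[\textbf{Twist equation}]\label{lem:ode}
For every smooth function $\phi$,
\begin{equation}\label{eq:contact}
\alpha_\phi\wedge d\alpha_\phi=\big(L\phi+Q(x,\phi)\big)\Omega\,.
\end{equation}
Consequently $\tw(\xi_\phi)-\tau$ is a positive multiple of $L\phi-F(x,\phi)$. In particular, $\xi_\phi$ has twist $\tau$ exactly where
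\begin{equation}\label{eq:ode}
L\phi=F(x,\phi)\,.
\end{equation}
\end{lemma}
\begin{proof}
We have $d\alpha_\phi=-d\phi\wedge\beta_\phi+\cos\phi\,d\eta^1-\sin\phi\,d\eta^2$ and $\alpha_\phi\wedge\beta_\phi=\eta^1\wedge\eta^2$. Since $d\phi\wedge\eta^1\wedge\eta^2=(L\phi)\Omega$, this gives \eqref{eq:contact}. The rest follows from \eqref{eq:tw:form}.
\end{proof}

Since $F$ is periodic in $\phi$, solutions of \eqref{eq:ode} exist along every orbit segment.

\begin{lemma}[\textbf{Straightening}]\label{lem:straight}
Suppose that a region is identified with $\Sigma\times I$, where $I$ is an interval containing $0$ and $L=\pa_s$. Let $\Phi(z,s,u)$ be the solution of \eqref{eq:ode} with $\Phi(z,0,u)=u$. Then
\[
\phi(z,s)=\Phi\big(z,s,u(z,s)\big)
\]
defines a pointwise bijection between smooth functions $u$ and smooth functions $\phi$, which commutes with adding $2\pi$. The function $\tw(\xi_\phi)-\tau$ is a positive multiple of $\pa_su$.
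\end{lemma}
\begin{proof}
The map $u\mapsto\Phi(z,s,u)$ is an increasing diffeomorphism of $\R$, and it commutes with adding $2\pi$ because $F$ is periodic. Moreover $L\phi-F(x,\phi)=\pa_u\Phi\,\pa_su$.
\end{proof}

\begin{lemma}[\textbf{Moving an error}]\label{lem:push}
Let $B=D\times[0,1]$ be an embedded flow box for $L=\pa_s$, where $D$ is a closed disc. Let $\xi$ contain $L$, let $e\in C_c^\infty(\inte B)$, and let $0<\epsilon<1$. Then $\xi$ is homotopic, by a homotopy compactly supported in $\inte B$, to a plane field $\xi'$ containing $L$ such that
\[
\tw(\xi')=\tw(\xi)+e+r\,,\qquad r\in C_c^\infty\big(\inte D\times(1-\epsilon,1)\big)\,.
\]
\end{lemma}
\begin{proof}
Choose a coframe with $\xi=\xi_0$. Solve \eqref{eq:ode} for $\tau=\tw(\xi)+e$, with $\phi=0$ at $s=0$. Outside $\supp e$ we have $F(x,0)=0$, so $\phi$ vanishes near the bottom and the side of $B$. Take $\xi'=\xi_{\chi\phi}$, where $\chi(s)$ equals $1$ for $s\le1-\epsilon/2$ and vanishes near $s=1$.
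\end{proof}

\subsection{A Legendrian sink}\label{ss:sink}
On $(\R/2\pi\mathbb Z)\times\R^2$, with coordinates $(\theta,y)$, set
\[
E=(\sin\theta,\cos\theta)\,,\qquad E'=(\cos\theta,-\sin\theta)\,,\qquad a=y\cdot E\,,\qquad b=y\cdot E'\,.
\]
Define
\begin{equation}\label{def:model}
L=\pa_\theta+X\cdot\nabla_y\,,\qquad X=-|y|^2a\,E\,,\qquad \eta^1=E'\cdot dy\,,\qquad \eta^2=E\cdot dy+|y|^2a\,d\theta\,.
\end{equation}
Then $(\eta^1,\eta^2)$ is a coframe for $L$, and $\Omega=d\theta\wedge dy_1\wedge dy_2=\eta^1\wedge d\eta^1$. Hence $\xi_0=\ker\eta^1$ is a contact structure, and $\gamma=\{y=0\}$ is a Legendrian knot and a closed orbit of $L$.

\begin{lemma}[\textbf{The sink}]\label{lem:sink}
There is a closed solid torus $T$ containing $\gamma$ in its interior with the following properties.
\begin{enumerate}[(i)]
\item\label{sink1} The forward flow of $L$ preserves $T$ and identifies $T\setminus\gamma$ with $\pa T\times[0,\infty)$, so that $L=\pa_s$. Moreover $|y|\to0$ uniformly as $s\to\infty$.
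\item\label{sink2} $Q(x,\phi)\ge\frac12$ for all $x\in T$ and $\phi\in\R$.
\item\label{sink3} For every compact $C\subset\R^3$, some contact embedding of $(T,\xi_0)$ in $(\R^3,\xi_{\rm st})$ contains $C$ in the interior of its image.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $La=b-|y|^2a$, $Lb=-a$, and $|y|^2=a^2+b^2$. Thus $V=|y|^2(1-ab)$ satisfies
\[
LV=-2|y|^2a^2-|y|^2(b^2-a^2)+O(|y|^6)=-|y|^4+O(|y|^6)\,.
\]
Let $T$ be the component of $\{V\le c\}$ containing $\gamma$, with $c>0$ small. Then $T$ is a solid torus on which $V$ is comparable to $|y|^2$ and $LV\le-|y|^4/2$. This gives (\ref{sink1}).

If the term $|y|^2a\,d\theta$ were omitted from $\eta^2$, we would have $d\eta^1=-d\theta\wedge\eta^2$ and $d\eta^2=d\theta\wedge\eta^1$, and so $Q=1$. Hence $Q=1+O(|y|^2)$ uniformly in $\phi$, which gives (\ref{sink2}) for small $c$.

By (\ref{B}), for small $c$ the torus $T$ embeds in $(\R^3,\xi_{\rm st})$. The contactomorphisms of $\R^3$ act transitively, so we may assume that the origin is interior to the image. Composing with the contact dilation $(x_1,x_2,x_3)\mapsto(\ell x_1,\ell x_2,\ell^2x_3)$ for large $\ell$ gives (\ref{sink3}).
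\end{proof}

A smooth function of $s$ which is constant for large $s$ will be regarded as a smooth function on $T$. The next lemma is the reason for taking $X$ to vanish to higher order on $\gamma$.

\begin{lemma}[\textbf{Smooth absorption}]\label{lem:absorb}
Let $H\in C^\infty(T\times[-\delta,\delta])$ satisfy
\begin{equation}\label{eq:absorb:hyp}
\pa_PH(x,P)\le-1\,,\qquad H(x,\delta)<0<H(x,-\delta)\,,\qquad H(x,0)=0\ \text{ for $x$ near }\pa T\,.
\end{equation}
Then the equation $LP=H(x,P)$ has a solution $P\in C^\infty(T;[-\delta,\delta])$ which vanishes near $\pa T$.
\end{lemma}
\begin{proof}
Solve the equation on $T\setminus\gamma=\pa T\times[0,\infty)$ with $P=0$ at $s=0$. By \eqref{eq:absorb:hyp}, the solution stays in $[-\delta,\delta]$ and vanishes near $\pa T$. It is smooth on $T\setminus\gamma$, and we claim that all of its derivatives are bounded.

Let $Z_k$ be the vector of all derivatives of $P$ of order $k\geq 1$ in $y$, and assume that the $y$-derivatives of lower order are bounded. Differentiating $\pa_\theta P+X\cdot\nabla_yP=H(x,P)$ gives
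\[
LZ_k=\pa_PH\,Z_k+A_kZ_k+B_k\,.
\]
Here the matrix $A_k$ is linear in $\nabla_yX$, so $|A_k|\le C_k|y|^2$. The term $B_k$ involves only $y$-derivatives of $P$ of lower order, so $|B_k|\le C_k'$. By Lemma~\ref{lem:sink}(\ref{sink1}), there is $s_k$ such that $C_k|y|^2\le\frac12$ for $s\ge s_k$. In this region,
\[
L|Z_k|^2\le-|Z_k|^2+2C_k'|Z_k|\,.
\]
Hence $|Z_k|$ is bounded by the larger of $2C_k'$ and its maximum on the compact set $\{s\le s_k\}$. By induction, all $y$-derivatives are bounded. The identity $\pa_\theta P=H(x,P)-X\cdot\nabla_yP$ then bounds all mixed derivatives, by induction on the number of $\theta$-derivatives.

Since $\gamma$ has codimension two, nearby points of $T\setminus\gamma$ can be joined in $T\setminus\gamma$ by paths of length comparable to their distance. Every derivative of $P$ is therefore Lipschitz near $\gamma$. Thus $P$ extends smoothly to $T$, and the equation holds on $\gamma$ by continuity.
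\end{proof}

\section{Correcting the twist in a ball}\label{sec:ball}

In this section we prove Proposition~\ref{prop:ball}. By Lemma~\ref{lem:sink}(\ref{sink3}), we may regard $T$ as a subset of $W$ on which $\xi=\xi_0$, in such a way that $\tw(\xi)-\tau$ is compactly supported in $\inte T$. The metric and $\tau$ are then arbitrary smooth data on $T$, with $\tau>0$. The functions $Q,G,F$ are those of \eqref{def:QGF} for the coframe \eqref{def:model}.

We call two contact structures on $T$ \emph{equivalent} if they are joined by a piecewise smooth path of contact structures which is constant near $\pa T$. By (\ref{A}), it suffices to find a structure with twist $\tau$ which is equivalent to $\xi$.

\subsection{Creating a surplus}

\begin{lemma}[\textbf{Raising the twist}]\label{lem:raise}
After replacing $\xi$ by an equivalent structure and changing the coordinates on $T$, we still have $\xi=\xi_0$, and there is $\sigma\in C^\infty(T)$ with the following properties. The function $\sigma$ vanishes near $\pa T$, the plane field $\xi_\sigma$ is a contact structure equivalent to $\xi$, and the surplus
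\begin{equation}\label{def:mu}
\mu:=L\sigma-F(x,\sigma)
\end{equation}
is nonnegative, compactly supported in $\inte T$, and positive on $\gamma$.
\end{lemma}
\begin{proof}
\texttt{Step 1: A surplus along $\gamma$.} Let $k_t$ be the flow of $\chi\,a\,E\cdot\nabla_y$, where $\chi\in C_c^\infty(\inte T)$ equals $1$ near $\gamma$. It fixes $\gamma$ pointwise. Along $\gamma$, its derivative in the frame $(\pa_\theta,E,E')$ is $\mathrm{diag}(1,e^t,1)$. At points of $\gamma$ we therefore have $k_t^*\eta^1=\eta^1$ and $k_t^*(\eta^1\wedge d\eta^1)=e^t\Omega$. By \eqref{eq:tw:form},
\[
\tw(k_t^*\xi)=e^t\tw(\xi)\qquad\text{on }\gamma\,.
\]
Fix a large $t$, replace $\xi$ by $k_t^*\xi$, and replace the coordinates $(\theta,y)$ by $(\theta,y)\circ k_t$. The sets $T$ and $\gamma$ are unchanged. We now have $\xi=\xi_0$, with $\tw(\xi)=\tau$ near $\pa T$ and $\tw(\xi)>\tau$ near $\gamma$.
\smallskip

\noindent\texttt{Step 2: Adding full turns.} Apply Lemma~\ref{lem:straight} on $T\setminus\gamma=\pa T\times[0,\infty)$, and let $u_0$ correspond to $\phi=0$. By Step 1, there are $0<s_1<s_2$ such that $\pa_su_0=0$ for $s\le s_1$ and $\pa_su_0>0$ for $s\ge s_2$. Choose a smooth nondecreasing function $\zeta(s)$ which is $0$ near $s=0$, is $1$ for large $s$, and has $\zeta'>0$ on $[s_1,s_2]$. For a large integer $j$,
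\[
\pa_s(u_0+2\pi j\zeta)\ge0\qquad\text{everywhere}\,.
\]
Let $\sigma$ correspond to $u_0+2\pi j\zeta$. Then $\sigma=0$ near $\pa T$ and $\sigma=2\pi j$ near $\gamma$, so $\sigma$ is smooth on $T$. We have $\mu\ge0$ by Lemma~\ref{lem:straight}. Since $\xi_\sigma=\xi$ near $\pa T$ and near $\gamma$, the remaining properties of $\mu$ follow from Step 1. As $\tw(\xi_\sigma)\ge\tau>0$, the plane field $\xi_\sigma$ is a contact structure.
\smallskip

\noindent\texttt{Step 3: The isotopy class.} For $t\in[0,1]$, the function $\phi=2\pi jt\zeta$ satisfies $L\phi+Q(x,\phi)\ge\frac12$, by Lemma~\ref{lem:sink}(\ref{sink2}). By \eqref{eq:contact}, $\xi$ is equivalent to $\xi_{2\pi j\zeta}$.

Now apply Lemma~\ref{lem:straight} again, this time with the zero function in place of $\tau$. The angles $2\pi j\zeta$ and $\sigma$ correspond to two functions with positive $s$-derivative, which agree for small $s$ and for large $s$. Their convex combinations also have positive $s$-derivative. They define a path of contact structures from $\xi_{2\pi j\zeta}$ to $\xi_\sigma$ which is constant near $\pa T$ and near $\gamma$.
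\end{proof}

\subsection{The corrugation}
Let $Y$ be a smooth vector field which is compactly supported in $\inte T$ and satisfies $d\theta(Y)=0$. For $\lambda\in\mathbb N$, define
\begin{equation}\label{def:psi}
\psi_\lambda(\theta,y)=\big(\theta,\ y+\lambda^{-1}\sin(\lambda\theta)\,Y(\theta,y)\big)\,.
\end{equation}
For large $\lambda$, this map is $C^1$-close to the identity on each disc $\{\theta=\mathrm{const}\}$. It is therefore a diffeomorphism of $T$, and replacing $Y$ by $tY$ gives an isotopy to the identity supported in $\supp Y$. Define positive functions $w$ and $\kappa$ by
\[
w\,\Omega=\tau\vol\,,\qquad \kappa=\tfrac12\,w\,|d\theta|^2\,.
\]
Below, $O(\lambda^{-1})$ denotes a term which obeys this bound uniformly on $T$, together with its derivatives in the angle variable $\phi$ or $P$. The constants may depend on all choices made before $\lambda$. No bound on derivatives in $x$ is asserted or needed.

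\begin{lemma}[\textbf{The corrugated equation}]\label{lem:corr}
The plane field $(\psi_\lambda)_*\xi_\phi$ has twist $\tau$ if and only if
\begin{equation}\label{eq:corr}
L\phi+Q(x,\phi)=G_\lambda(x,\phi)\,,
\end{equation}
where $G_\lambda$ is smooth, equals $G$ outside $\supp Y$, and satisfies
\begin{align}
G_\lambda(x,\phi)&=w\,\big|\alpha_\phi-\cos(\lambda\theta)\,\alpha_\phi(Y)\,d\theta\big|^2+O(\lambda^{-1})\label{eq:G1}\\
&=G(x,\phi)+\kappa\,\alpha_\phi(Y)^2+\pa_\vartheta R(x,\phi,\lambda\theta)+O(\lambda^{-1})\,.\label{eq:G2}
\end{align}
Here
\[
R(x,\phi,\vartheta)=-2w\,\langle\alpha_\phi,d\theta\rangle\,\alpha_\phi(Y)\sin\vartheta+\tfrac12\kappa\,\alpha_\phi(Y)^2\sin2\vartheta\,.
\]
\end{lemma}
\begin{proof}
Pull back \eqref{eq:tw:form} by $\psi_\lambda$ and use \eqref{eq:contact}. This gives \eqref{eq:corr} with
\[
G_\lambda\,\Omega=(\tau\circ\psi_\lambda)\,|\alpha_\phi|^2_{\psi_\lambda^*g}\;\psi_\lambda^*\vol\,,
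\]
which is a quadratic form in $(\cos\phi,\sin\phi)$. In the coordinates $(\theta,y)$ we have $\psi_\lambda=\Id+O(\lambda^{-1})$. Since $d\theta(Y)=0$, we also have
\[
(D\psi_\lambda)^{\pm1}=\Id\pm\cos(\lambda\theta)\,Y\otimes d\theta+O(\lambda^{-1})\,,\qquad \det D\psi_\lambda=1+O(\lambda^{-1})\,.
\]
The norm of $\alpha_\phi$ for $\psi_\lambda^*g$ is the norm of $\alpha_\phi\circ(D\psi_\lambda)^{-1}$ for $g$ at the point $\psi_\lambda(x)$. This proves \eqref{eq:G1}. Expanding the square and using $2\cos^2\vartheta=1+\cos2\vartheta$ gives \eqref{eq:G2}.
\end{proof}

\subsection{Choice of parameters and conclusion}

\begin{proof}[Proof of Proposition~\ref{prop:ball}]
Let $\sigma$ and $\mu$ be as in Lemma~\ref{lem:raise}. We choose, in this order, a constant $\Lambda$, a weight $v$, a radius $\delta$, an amplitude $\rho$, and the frequency $\lambda$.
\smallskip

\noindent\texttt{Step 1: The averaged equation.} Set
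\[
\bar H(x,p)=F(x,\sigma+p)-L\sigma+\mu\,(\cos p-\Lambda\sin p)^2\,.
\]
By \eqref{def:mu},
\[
\bar H(x,0)=0\,,\qquad \pa_p\bar H(x,0)=\pa_\phi F(x,\sigma)-2\Lambda\mu\,.
\]
Since $\mu>0$ on $\gamma$, we can fix $\Lambda$ so that $\pa_p\bar H(x,0)\le-3$ on $\gamma$. Then $\pa_p\bar H(x,0)\le-2$ for $s\ge s_3$, with $s_3$ large. Choose a smooth nondecreasing function $v(s)$ which is constant for large $s$, and whose derivative on $[0,s_3]$ is so large that
\[
\pa_p\bar H(x,0)-Lv\le-2\qquad\text{on }T\,.
\]
Define
\[
\tilde H(x,P)=e^{-v}\bar H(x,e^vP)-P\,Lv\,.
\]
Then $\tilde H(x,0)=0$ and $\pa_P\tilde H(x,0)\le-2$.

The form $\alpha_\phi$ is never a multiple of $d\theta$. By compactness, there is $c_0>0$ such that
\begin{equation}\label{eq:c0}
w\,|\alpha_\phi-c\,d\theta|^2\ge2c_0\qquad\text{for all }x\in T\text{ and }\phi,c\in\R\,.
\end{equation}
Fix $\delta>0$ so small that
\begin{equation}\label{eq:delta}
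\pa_P\tilde H\le-\tfrac32\ \text{ on }T\times[-\delta,\delta]\,,\qquad \delta\,\|e^v\|_\infty\|\pa_\phi Q\|_\infty\le\tfrac12c_0\,.
\end{equation}
In particular $\tilde H(x,\delta)\le-\frac32\delta$ and $\tilde H(x,-\delta)\ge\frac32\delta$.
\smallskip

\noindent\texttt{Step 2: The amplitude.} For $\epsilon>0$, let $\rho=\sqrt{\mu+\epsilon^2}-\epsilon$. This function is smooth and supported in $\supp\mu$, and $\rho^2\to\mu$ uniformly as $\epsilon\to0$. The forms $\alpha_\sigma$ and $\beta_\sigma$ restrict to a coframe on each disc $\{\theta=\mathrm{const}\}$. We may therefore define $Y$ by
\[
d\theta(Y)=0\,,\qquad \alpha_\sigma(Y)=\kappa^{-1/2}\rho\,,\qquad \beta_\sigma(Y)=\Lambda\kappa^{-1/2}\rho\,.
\]
Since $\alpha_{\sigma+p}=\cos p\,\alpha_\sigma-\sin p\,\beta_\sigma$, we have
\begin{equation}\label{eq:square}
\kappa\,\alpha_{\sigma+p}(Y)^2=\rho^2(\cos p-\Lambda\sin p)^2\,.
\end{equation}

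\noindent\texttt{Step 3: Solving the corrugated equation.} We remove the oscillating term in \eqref{eq:G2} by the usual change of variable from the method of averaging. We look for a solution of \eqref{eq:corr} of the form $\phi=\Pi(x,P(x))$, where
\[
\Pi(x,P)=\sigma+e^vP+\lambda^{-1}R(x,\sigma+e^vP,\lambda\theta)\,.
\]
Let $L\Pi$ denote the derivative at fixed $P$. Since $L\theta=1$, on $T\times[-\delta,\delta]$ we have
\[
\pa_P\Pi=e^v+O(\lambda^{-1})\,,\qquad L\Pi=L\sigma+e^vP\,Lv+\pa_\vartheta R(x,\sigma+e^vP,\lambda\theta)+O(\lambda^{-1})\,.
\]
For large $\lambda$, equation \eqref{eq:corr} therefore becomes
\begin{equation}\label{eq:P}
LP=H_\lambda(x,P):=\frac{G_\lambda(x,\Pi)-Q(x,\Pi)-L\Pi}{\pa_P\Pi}\,.
\end{equation}
Insert \eqref{eq:G2} and \eqref{eq:square}. The two terms containing $\pa_\vartheta R$ cancel up to $O(\lambda^{-1})$, and we obtain
\[
H_\lambda(x,P)=\tilde H(x,P)+e^{-v}(\rho^2-\mu)\big(\cos(e^vP)-\Lambda\sin(e^vP)\big)^2+O(\lambda^{-1})\,.
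\]
Outside $\supp\mu$ we have $H_\lambda=\tilde H$ exactly, so $H_\lambda(x,0)=0$ near $\pa T$. Taking first $\epsilon$ small and then $\lambda$ large, we make $H_\lambda-\tilde H$ and its $P$-derivative uniformly as small as we wish. By Step 1, $H_\lambda$ then satisfies \eqref{eq:absorb:hyp}.

Lemma~\ref{lem:absorb} gives a smooth solution $P$ of \eqref{eq:P} with $|P|\le\delta$ which vanishes near $\pa T$. The function $\phi=\Pi(x,P)$ also vanishes near $\pa T$. By Lemma~\ref{lem:corr},
\[
\tw\big((\psi_\lambda)_*\xi_\phi\big)=\tau\,.
\]

\noindent\texttt{Step 4: The isotopy class.} By \eqref{def:mu}, \eqref{eq:G1} and \eqref{eq:c0}, for large $\lambda$ we have
\[
L\sigma+Q(x,\sigma)\ge G(x,\sigma)\ge c_0\,,\qquad L\phi+Q(x,\phi)=G_\lambda(x,\phi)\ge c_0\,.
\]
Also $|\phi-\sigma|\le\delta\|e^v\|_\infty+O(\lambda^{-1})$. For $\phi_t=(1-t)\sigma+t\phi$, it follows from \eqref{eq:delta} that
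\[
L\phi_t+Q(x,\phi_t)\ge c_0-\|\pa_\phi Q\|_\infty|\phi-\sigma|\ge\tfrac12c_0-O(\lambda^{-1})>0\,.
\]
By \eqref{eq:contact}, $\xi_\phi$ is equivalent to $\xi_\sigma$, and hence to $\xi$. Finally, $(\psi_\lambda)_*\xi_\phi$ is equivalent to $\xi_\phi$, because $\psi_\lambda$ is isotopic to the identity with support in $\inte T$.
\end{proof}

\section{Transporting the error}\label{sec:transport}

It remains to prove Proposition~\ref{prop:local}. We want a vector field tangent to $\xi$ whose orbits carry the error into $U$. If the Euler class of $\xi$ is nonzero, every such field has zeros. We therefore first solve the equation near the zeros, and arrange that no other orbit stays near them for all time.

\begin{lemma}[\textbf{Preparation near the zeros}]\label{lem:zeros}
Let $M$, $\tau$ and $U$ be as in Proposition~\ref{prop:local}. Every homotopy class contains a plane field $\xi$ with a section $L$ as follows. The zero set $K$ of $L$ is a link, possibly empty, and it has a closed tubular neighborhood $N$ such that
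\begin{enumerate}[(i)]
\item $\tw(\xi)=\tau$ on $N$, and $U\not\subset N$;
\item every orbit of $L$ in $M\setminus K$ meets $M\setminus N$.
\end{enumerate}
\end{lemma}
\begin{proof}
\texttt{Step 1: Making the zeros saddles.} Take any $\xi=n^\perp$ in the class, and a section $L$ of $\xi$ transverse to the zero section. Its zero set $K$ is a link. Along $K$, the derivative of $L$ is an isomorphism $dL:\nu\to\xi|_K$, where $\nu=TK^\perp$. Orient $\xi$ by $n$. Orient each component of $K$, and hence $\nu$, so that $dL$ reverses orientation.

Since $S^2$ is simply connected, there is a homotopy $n_t$ of $n$ such that $n_1|_K$ is the positive unit tangent of $K$. Choose rotations $A_t$ of $TM$ with $A_0=\Id$ and $A_tn=n_t$, for instance by solving $\dot A_t=(\dot n_t\otimes n_t-n_t\otimes\dot n_t)A_t$. Replace $(\xi,L)$ by $(A_1\xi,A_1L)$. Now $\xi|_K=\nu$, and $dL$ is an automorphism of $\nu$ with negative determinant.

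Write its polar decomposition as $dL=SJ$, with $S$ symmetric and positive and $J$ orthogonal. Extend $S$ to a positive symmetric automorphism of $\xi$ over $M$, and replace $L$ by $S^{-1}L$. Then $dL=J$. As $\det J=-1$, each $J_x$ is a reflection, so it is symmetric and $J_x^2=\Id$.
\smallskip

\noindent\texttt{Step 2: Solving near $K$.} Near $K$, choose a unit section $L'$ of $\xi$, and an orthonormal coframe for $L'$ with $\xi=\xi_0$. Let $\Sigma$ be a union of thin annuli which contain $K$ and are transverse to $L'$. Solve \eqref{eq:ode} along $L'$ with $\phi=0$ on $\Sigma$, and cut $\phi$ off outside a small neighborhood of $K$. The plane field $\xi_\phi$ has twist $\tau$ near $K$.

It is obtained from $\xi$ by a field of rotations about $L'$ which is the identity on $K$. Replace $\xi$ by $\xi_\phi$, and apply the same rotations to $L$. This changes neither $K$ nor the derivative of $L$ along $K$.
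\smallskip

\noindent\texttt{Step 3: Orbits near $K$.} Use normal coordinates $(x,z)$, with $x\in K$ and $z\in\nu_x$. In these coordinates $L=(0,J_xz)+O(|z|^2)$. Hence $f(x,z)=\langle J_xz,z\rangle$ satisfies
\[
Lf=2|z|^2+O(|z|^3)\,.
\]
Take $N$ so thin that (i) holds and $Lf>0$ on $N\setminus K$. Suppose that an orbit stays in $N\setminus K$ for all time. Then $f$ is strictly increasing along it, and its forward and backward limit sets lie in $\{Lf=0\}=K$. This is impossible, because $f=0$ on $K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Let $\xi$, $L$ and $N$ be as in Lemma~\ref{lem:zeros}, and set $C=M\setminus\inte N$.
\smallskip

\noindent\texttt{Step 1: Disjoint cross-sections.} The orbit of each point of $C$ meets the interior of a small closed disc in $M\setminus N$ which is transverse to $L$. The orbits of nearby points meet the same disc. By compactness, finitely many discs suffice for all of $C$.

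We make the discs pairwise disjoint by a standard argument, as in \cite{Wilson}. Suppose that some disjoint transverse discs have been chosen, and let $D$ be the next one. By transversality, for each $x\in D$ the flow moves $x$ off the chosen discs at all sufficiently small nonzero times. Cover $D$ by the interiors of finitely many small closed discs in a slightly larger transverse disc. We may move these by the flow, for small and pairwise distinct times, so that they miss the chosen discs. They then also miss one another and remain in $M\setminus N$. Every orbit which met $D$ meets the interior of one of them.
\smallskip

\noindent\texttt{Step 2: Moving the cross-sections into $U$.} The open set $M\setminus N$ is connected and meets $U$. Shrinking each disc toward its center, and then moving the centers along disjoint paths, we obtain an isotopy compactly supported in $M\setminus N$ which carries all the discs into $U$. Replace $\xi$ and $L$ by their images under its final map. The homotopy class of $\xi$ is unchanged, and so is $\xi|_N$. Now the error $e=\tau-\tw(\xi)$ is supported in $C$, and the orbit of every point of $C$ meets $U$.
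\smallskip

\noindent\texttt{Step 3: Moving the error into $U$.} Each $x\in C$ lies in the interior of an embedded orbit segment of $L$ or $-L$ which ends in $U$. Thicken this segment to a flow box $D\times[0,1]$ whose terminal part $D\times[1-\epsilon,1]$ lies in $U$. The interiors of finitely many such boxes $B_1,\dots,B_m$ cover $C$. Using a partition of unity, write $e=\sum e_i$ with $e_i\in C_c^\infty(\inte B_i)$.

Apply Lemma~\ref{lem:push} successively to the pairs $(B_i,e_i)$. This is legitimate because each plane field obtained along the way still contains $L$. The last one is homotopic to $\xi$, and its twist is
\[
\tw(\xi)+\sum_{i=1}^m(e_i+r_i)=\tau+\sum_{i=1}^mr_i\,,
\]
where each $r_i$ is compactly supported in $U$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Bennequin} D. Bennequin, Entrelacements et \'equations de Pfaff, \emph{Ast\'erisque} 107--108 (1983), 87--161.
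\bibitem{BEM} M. S. Borman, Y. Eliashberg and E. Murphy, Existence and classification of overtwisted contact structures in all dimensions, \emph{Acta Math.} 215 (2015), 281--361.
\bibitem{CO} R. Cardona and C. Oms, Existence and classification of $b$-contact structures, arXiv:2207.12055.
\bibitem{CH} S. S. Chern and R. S. Hamilton, On Riemannian metrics adapted to three-dimensional contact manifolds, in \emph{Lecture Notes in Math.} 1111, Springer, 1985, 279--308.
\bibitem{El89} Y. Eliashberg, Classification of overtwisted contact structures on 3-manifolds, \emph{Invent. Math.} 98 (1989), 623--637.
\bibitem{El93} Y. Eliashberg, Classification of contact structures on $\R^3$, \emph{Internat. Math. Res. Notices} (1993), no.~3, 87--91.
\bibitem{ET} Y. Eliashberg and W. Thurston, \emph{Confoliations}, University Lecture Series 13, Amer. Math. Soc., 1998.
\bibitem{EKM} J. Etnyre, R. Komendarczyk and P. Massot, Tightness in contact metric 3-manifolds, \emph{Invent. Math.} 188 (2012), 621--657.
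\bibitem{Geiges} H. Geiges, \emph{An Introduction to Contact Topology}, Cambridge University Press, 2008.
\bibitem{GKN} V. Giri, H. Kwon and M. Novack, Non-conservation of a generalized helicity in the Euler equations, arXiv:2601.05869.
\bibitem{HPS} M. Hirsch, C. Pugh and M. Shub, \emph{Invariant Manifolds}, Lecture Notes in Math. 583, Springer, 1977.
\bibitem{Krouglov} V. Krouglov, The curvature of contact structures on 3-manifolds, \emph{Algebr. Geom. Topol.} 8 (2008), 1567--1579.
\bibitem{Kuiper} N. Kuiper, On $C^1$-isometric imbeddings I, II, \emph{Indag. Math.} 17 (1955), 545--556, 683--689.
\bibitem{Lutz} R. Lutz, Structures de contact sur les fibr\'es principaux en cercles de dimension trois, \emph{Ann. Inst. Fourier} 27 (1977), no.~3, 1--15.
\bibitem{Machon} T. Machon, Contact topology and the structure and dynamics of cholesterics, \emph{New J. Phys.} 19 (2017), 113030.
\bibitem{Martinet} J. Martinet, Formes de contact sur les vari\'et\'es de dimension 3, in \emph{Lecture Notes in Math.} 209, Springer, 1971, 142--163.
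\bibitem{MO} E. Miranda and C. Oms, Contact structures with singularities: from local to global, arXiv:1806.05638.
\bibitem{Nash} J. Nash, $C^1$ isometric imbeddings, \emph{Ann. of Math.} 60 (1954), 383--396.
\bibitem{PA} J. Pollard and G. P. Alexander, Singular contact geometry and Beltrami fields in cholesteric liquid crystals, arXiv:1911.10159.
\bibitem{Selinger} J. V. Selinger, Director deformations, geometric frustration, and modulated phases in liquid crystals, arXiv:2103.03803.
\bibitem{SZ} L. Sz\'ekelyhidi and D. Ziener, Magnetic vector fields with isolated singularities, arXiv:2611.32243.
\bibitem{Thurston} W. Thurston, Existence of codimension-one foliations, \emph{Ann. of Math.} 104 (1976), 249--268.
\bibitem{Wilson} F. W. Wilson, On the minimal sets of non-singular vector fields, \emph{Ann. of Math.} 84 (1966), 529--536.
\bibitem{Wood} J. Wood, Foliations on 3-manifolds, \emph{Ann. of Math.} 89 (1969), 336--358.
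\end{thebibliography}

\end{document}
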